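\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\EXPSPACE}{\textsf{EXPSPACE}}
\newcommand{\zreach}[1]{\Z\text{-}\mathrm{Reach}(#1)}
\newcommand{\steps}{\xrightarrow{*}}
\newcommand{\parag}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}

\title[Integer reachability over arbitrary matrix monoids]{The Complexity of Integer Reachability in Affine VASS over Arbitrary Matrix Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blondin and Raskin classified the complexity of integer reachability in affine vector addition systems with states for classes of matrices closed under counter renaming and extension. They asked what happens for specific matrix monoids.

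We prove a trichotomy for every monoid of integer matrices acting in lockstep on at least $K$ blocks of counters, where $K$ is an absolute constant. Integer reachability is \NP-complete if each matrix has finitely many powers, \PSPACE-complete if this holds only up to scalars, and undecidable otherwise. The first two cases hold for a single block, and the third does not. Consequently, closure under $A\mapsto\mathrm{diag}(A,A)$ alone suffices to locate the decidability border for families of monoids. We show that the largest decidable family is \EXPSPACE-complete. We also extend the trichotomy of Blondin and Raskin to the direct powers of any monoid.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{vector addition system with states (VASS)} is a finite automaton that adds constant vectors to nonnegative counters. Reachability in VASS is Ackermann-complete~\cite{LS19,CO21,Ler21}, but it is only \NP-complete when counters may be negative~\cite{HH14}. This relaxation, called \emph{integer reachability}, also makes sense for \emph{affine VASS}, whose updates $x\leftarrow Ax+b$ can express resets, transfers and copies.

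Its complexity depends on which matrices are allowed. Blondin and Raskin~\cite{BR21} determined it for every \emph{class}, that is, every set of matrices that contains the identities and is closed under products, renaming of counters and addition of untouched counters. The problem is \NP-complete for classes of resets, \PSPACE-complete for the other classes of pseudo-transfers or of pseudo-copies, and undecidable for all remaining classes. These closure properties are strong: a single entry equal to $2$ makes a class undecidable. The case of specific matrix monoids is posed as an open direction in~\cite{BR21}.

\parag{Contribution}
We drop renaming and extension. We only ask that a matrix can be applied to several blocks of counters at the same time. Call $A$ \emph{periodic} if $A^j=A^i$ for some $i<j$, and \emph{projectively periodic} if $A^j=cA^i$ for some $i<j$ and $c\in\Q$. We prove three results.
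\begin{enumerate}[(1)]
\item Let any monoid act on $k\ge K$ blocks, where $K$ is an absolute constant. Integer reachability is \NP-complete if all its matrices are periodic, \PSPACE-complete if all are projectively periodic but some are not periodic, and undecidable otherwise (Theorem~\ref{thm:main}).
\item A family of monoids closed under duplication is decidable exactly when all its matrices are projectively periodic. It is then in \EXPSPACE, and this bound is attained (Theorem~\ref{thm:dup}).
\item For families closed under direct products, the decidability border is periodicity. For the direct powers of one monoid, the border between \NP- and \PSPACE-completeness is $\mathcal R$-triviality (Theorem~\ref{thm:prod}). The trichotomy of~\cite{BR21} is a special case.
\end{enumerate}
Both completeness results in (1) hold for every $k\ge1$. One would like the same for undecidability, but that statement is false (Proposition~\ref{prop:heis}). We do not classify the remaining monoids for $k<K$.

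\parag{Related work}
Blondin, Haase, Mazowiecki and Raskin~\cite{BHMR21} reduce affine VASS with a finite monoid to ordinary integer VASS. Together with the length bound of Bumpus et al.~\cite{BHKST20}, this already gives the \NP\ case of (1). They also prove decidability for the monoid generated by an all-ones matrix, and undecidability for one other monoid with a single generator. The all-ones matrix satisfies $A^2=dA$, so it falls under our \PSPACE\ case. Ait El Manssour et al.~\cite{AGLSW26} recently bounded the entries of finite monoids, and Kucharek and Hofman~\cite{KH26} refined the analysis of transfers. In dimension one, \PSPACE-completeness is known for affine register machines~\cite{FGH13,JK20} and for rational subsets of the groups $\mathrm{BS}(1,q)$~\cite{CCZ20}.

Our length bound adapts the proof of~\cite{BHKST20}, which builds on~\cite{HOPW18}; see~\cite{GLSW26} for length bounds in more general quotients of matrix semigroups. Our undecidability proof reduces from Hilbert's tenth problem, as was done for powers of the Heisenberg group in~\cite{KLZ16}. It extends an idea used by Denef~\cite{Den79} and Pheidas~\cite{Phe87}, who obtain multiplication from congruences such as $(2^{nb}-1)/(2^n-1)\equiv b\pmod{2^n-1}$. We use Skolem's $p$-adic method to get a substitute that works for any matrix.

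\parag{Structure of the paper}
Section~\ref{sec:prelim} fixes the terminology. Sections~\ref{sec:main}, \ref{sec:dup} and~\ref{sec:prod} prove (1), (2) and (3). Section~\ref{sec:concl} lists open questions. The length bound is proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\parag{Notation}
Let $[n]=\{1,\dots,n\}$. We write $\|\cdot\|$ for the largest absolute value of an entry, and $\N R$ for the set of nonnegative integer combinations of a set $R$ of vectors. We write $A\oplus B$ for $\mathrm{diag}(A,B)$, $A^{\oplus k}$ for the direct sum of $k$ copies of $A$, and $\otimes$ for the Kronecker product. A \emph{monoid} is a submonoid of some $\Z^{d\times d}$, not necessarily finitely generated. The monoid generated by $X$ is $\langle X\rangle$.

\parag{Affine VASS}
An affine VASS $\V=(d,Q,T)$ has $d$ counters, a finite set $Q$ of control-states, and a finite set $T\subseteq Q\times\Z^{d\times d}\times\Z^d\times Q$ of transitions. A transition $(p,A,b,q)$ gives a step $p(x)\to q(Ax+b)$ for every $x\in\Z^d$. Reachability is denoted by $\steps$, and $\M_\V$ is the monoid generated by the matrices of $\V$. Numbers are written in binary.

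\parag{Monoids and families}
A monoid is \emph{(projectively) periodic} if each of its matrices is. It is \emph{$\mathcal R$-trivial} if $ABC=A$ implies $AB=A$ for all its elements $A,B,C$. Let
\[
\M^{\oplus k}=\{A^{\oplus k}:A\in\M\},\qquad
\M\times\M'=\{A\oplus A':A\in\M,\ A'\in\M'\},
\]
and let $\M^{\times n}=\M\times\dots\times\M$. A \emph{family} $\F$ is a nonempty set of monoids. It is \emph{closed under duplication} (resp.\ \emph{products}) if $\M^{\oplus2}$ (resp.\ $\M\times\M'$) is contained in a member of $\F$ for all $\M,\M'\in\F$. The second property implies the first. A class in the sense of~\cite{BR21}, split by dimension, has both.

\parag{Reachability problems}
The problem $\zreach\F$ is the following.
\begin{center}
\begin{tabular}{lp{9.5cm}}
\textsc{Input}:& an affine VASS $\V$ with $\M_\V$ contained in a member of $\F$, and configurations $p(u),q(v)$;\\
\textsc{Decide}:& $p(u)\steps q(v)$?
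\end{tabular}
\end{center}
The condition on $\M_\V$ is a promise. We write $\zreach\M$ when $\F=\{\M\}$. With identity matrices only, the problem is in \NP~\cite{HH14}. It is \NP-hard with one counter by reduction from subset sum, so every $\zreach\F$ is \NP-hard.

We will \emph{restrict to sublattices} as follows. Suppose that $AJ=JB$, where $J$ is an injective integer matrix. Take an instance whose matrices are $I$ and $B^{\oplus k}$. Applying $J$ to each block of each vector and padding with zeros gives an equivalent instance whose matrices are $I$ and $A^{\oplus k'}$, for any $k'\ge k$.

\section{A complexity trichotomy for monoids}\label{sec:main}

In this section we prove the main result.

\begin{thm}\label{thm:main}
There is a constant $K$ such that, for all $d,k\ge1$ and every monoid $\M\subseteq\Z^{d\times d}$, the problem $\zreach{\M^{\oplus k}}$ is:
\begin{enumerate}[(i)]
\item \NP-complete if $\M$ is periodic;
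\item \PSPACE-complete if $\M$ is projectively periodic but not periodic;
\item undecidable otherwise, provided that $k\ge K$.
\end{enumerate}
\end{thm}

\subsection{Upper bounds}

We reduce to systems whose matrices are scalar, and then solve these by a backward search. The size of the reduction is controlled by the next lemma, proved in Appendix~\ref{app}.

\begin{lem}\label{lem:length}
There is a bound $L=L(d)\in2^{O(d^5)}$ with the following property. Let $X\subseteq\Z^{d\times d}$. If $\langle X\rangle$ is projectively periodic (resp.\ periodic), then each of its nonzero elements is a rational multiple of (resp.\ equal to) a product of at most $L$ matrices of $X$.
\end{lem}

For an integer matrix $A$, let $\gamma(A)\ge1$ be the gcd of its entries, with $\gamma(0)=1$, and let $\widehat A=A/\gamma(A)$. Given $\V=(D,Q,T)$, let $\Sigma=\{\widehat A:A\in\M_\V\}$. The \emph{lifting} $\widehat\V$ has control-states $Q\times\Sigma$. For all $(r,A,b,r')\in T$ and $N\in\Sigma$, it has the transition
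\[
\big((r,\widehat{NA}),\ \gamma(NA)\cdot I,\ Nb,\ (r',N)\big).
\]
Paths of $\V$ ending in $q$ correspond bijectively to paths of $\widehat\V$ ending in $(q,I)$. Moreover, the displayed transition maps $\widehat{NA}\,x$ to $N(Ax+b)$. Hence
\begin{equation}\label{eq:lift}
p(u)\steps q(v)\iff(p,N)(Nu)\steps(q,I)(v)\text{ for some }N\in\Sigma.
\end{equation}
The same holds with $\gamma$ replaced by the constant $1$. This \emph{plain lifting} has control-states $Q\times\M_\V$ and only identity matrices. It is essentially the construction of~\cite{BHMR21}.

\begin{prop}\label{prop:search}
Given $\ell$ such that $\|\widehat A\|\le2^\ell$ for all $A\in\M_\V$, one can decide $p(u)\steps q(v)$ in space polynomial in $\ell$ and the size of the input.
\end{prop}

\begin{proof}
Let $n$ bound the number of control-states of $\widehat\V$. Let $\beta\ge1$ bound $\|v\|$ and all numbers on its transitions. We can take $\log n$ and $\log\beta$ polynomial. Call a transition \emph{plain} if its matrix is $I$. A \emph{short cycle} is a cycle of at most $n$ plain transitions, so its effect has norm at most $n\beta$. Let $s=\lceil2D\log_2(4Dn\beta)\rceil$. By~\cite{ES06}, if $R\subseteq\Z^D$ consists of vectors of norm at most $n\beta$, then every element of $\N R$ lies in $\N R'$ for some $R'\subseteq R$ with $|R'|\le s$.

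The algorithm stores a triple $(r,z,R)$, initially $((q,I),v,\emptyset)$. It nondeterministically repeats the following moves.
\begin{enumerate}[(a)]
\item Choose a transition $(r',cI,b,r)$ of $\widehat\V$ and $x_0=\sum_{g\in R}t_gg$ with integers $0\le t_g<c$, such that $z'=(z-x_0-b)/c$ is integral. Move to $(r',z',R)$.
\item Add to $R$ the effect of a short cycle through $r$.
\item Delete an element of $R$.
\end{enumerate}
It accepts if $r=(p,N)$ and $z-Nu\in\N R$, which is an integer linear program. Transitions into a given control-state can be computed on demand, so $\widehat\V$ is never stored.

For soundness, we check the invariant that $r(z-x)\steps(q,I)(v)$ for every $x\in\N R$. Move (a) preserves it since $r'(z'-x)\to r(z-x_0-cx)$. Move (b) preserves it since the cycle can be repeated. Move (c) clearly does. So acceptance implies the right side of~\eqref{eq:lift}.

For completeness, take a run witnessing that side, and consider a maximal stretch of plain transitions. Cut it at the first visit of each control-state, and erase simple cycles from the pieces for as long as possible. The remaining \emph{skeleton} has at most $n^2$ transitions and visits the same control-states. Reinsert each erased cycle at a position of the skeleton. This does not change the effect of the stretch.

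Follow the resulting run backward, maintaining that its current configuration is $r(z-x)$ with $x\in\N R$ and $|R|\le s$. At a reinserted cycle of effect $g$, the vector $x$ becomes $x+g$. We apply (b), and then restore $|R|\le s$ with (c). At any other transition $(r',cI,b,r)$, divide the coefficients of $x$ by $c$ to write $x=x_0+cx'$ with $x'\in\N R$. The previous vector of the run is $(z-x_0-b)/c-x'$. It is integral, so (a) applies.

A skeleton increases $\|z\|$ by at most $n^2\beta$. A transition with $c\ge2$ gives $\|z'\|\le\|z\|/2+sn\beta+\beta$. Thus $\|z\|\le2(n^2+sn+1)\beta$ throughout. The algorithm can therefore be restricted to polynomial space, and Savitch's theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Write $\M_\V=\langle X\rangle^{\oplus k}$, where $X\subseteq\M$ is read off the input. Since $d$ is fixed, $L$ is constant. Products of at most $L$ matrices of $X$ are thus polynomial in number and in bit size. In case (i), Lemma~\ref{lem:length} shows that the plain lifting can be built in polynomial time, which gives \NP. In case (ii), it shows that Proposition~\ref{prop:search} applies with a polynomial $\ell$.
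\end{proof}

\subsection{PSPACE-hardness}

It suffices to find one counter that can be multiplied by a constant. The encoding of a tape in such a counter is standard; compare~\cite{JK20,CCZ20}.

\begin{prop}
If $\M$ contains a projectively periodic matrix $A$ that is not periodic, then $\zreach{\M^{\oplus k}}$ is \PSPACE-hard for every $k\ge1$.
\end{prop}

\begin{proof}
Let $A^j=cA^i$ with $i<j$. As $A$ is not periodic, $A^i\ne0$ and $c\notin\{-1,0,1\}$. A nonzero column $e$ of $A^i$ satisfies $A^{j-i}e=ce$, so the rational number $c$ is an algebraic integer, hence an integer. By restricting $A^{2(j-i)}$ to $\Z e$, we may use one counter with updates $x\leftarrow\kappa x+b$, where $\kappa=c^2\ge4$.

Consider a finite automaton with a queue of $n$ bits, with $n$ in unary, in which every step pops one bit and pushes one bit. Whether $p(0^n)$ reaches $q(0^n)$ is \PSPACE-hard, since the queue can hold the rotating tape of a linear bounded automaton. Encode $a_0\cdots a_{n-1}$ by $\sum_ia_i\kappa^i$. For each step from $r$ to $r'$ that pops $a$ and pushes $a'$, create a transition from $r'$ to $r$ with update
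\[
x\leftarrow\kappa x+a-a'\kappa^n.
\]
Suppose that this update maps an integer $x$ to the code of a word $w$. Reducing modulo $\kappa$ shows that $w$ starts with $a$, and then $x$ is the code of the successor of $w$. Conversely, the update maps the code of that successor to the code of $w$. Hence $q(0)\steps p(0)$ if and only if $p(0^n)$ reaches $q(0^n)$.
\end{proof}

\subsection{Undecidability}

Fix $A\in\M$ that is not projectively periodic. The difficulty is that $A$ acts on all blocks at once, so no value can be set aside while another is multiplied. We will (1)~extract from $A$ a set $\Gamma$ of rational numbers; (2)~show that constraints $y=\rho x$ with $\rho\in\Gamma$ can be checked; and (3)~express multiplication by such constraints.

We first simplify $A$. The lattice $\Z^d\cap A^d\Q^d$ is nonzero and invariant, and $A$ is injective on it. No positive power of $A$ acts on it as a scalar $c$, as this would give $A^{n+d}=cA^d$. By restricting to it, we may assume that $\Delta=|\det A|\ne0$ and that no positive power of $A$ is scalar. After replacing $A$ by a power, we may also assume that $A\equiv I\pmod{p_0}$ for some prime $p_0\nmid\Delta$.

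A rational number is \emph{$m$-integral} if its denominator is coprime to $m$. Congruences modulo $m$ are taken in the ring of these numbers.

\begin{lem}\label{lem:ratios}
There are an integer row vector $\varphi$ and integer column vectors $f,g$ such that $u_n=\varphi A^nf$, $v_n=\varphi A^ng$ and $\Gamma=\{u_n/v_n:n\in\N\}$ satisfy the following.
\begin{enumerate}[(a)]
\item $v_n\ne0$ for all $n$.
\item For all integers $b\ge1$ and $m\ge2$ with $\gcd(m,\Delta)=1$, there are $m$-integral $\rho_0,\rho_1,\rho_2\in\Gamma$ such that $\rho_0\notin\{\rho_1,\rho_2\}$ and
\[
\frac{\rho_1-\rho_0}{\rho_2-\rho_0}\equiv b\pmod m.
\]
\item $\Gamma$ has a bounded infinite subset of $\Delta$-integral numbers.
\end{enumerate}
\end{lem}

\begin{proof}
Call $(\varphi,f,g)$ \emph{suitable} if $u_0=0$, $v_0=1$, and for every $N\ge1$ some $u_{Nn}$ is nonzero. With $e_i$ denoting unit vectors, consider the triples
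\[
(e_i^{\mathsf T},\,e_j,\,e_i)\quad\text{and}\quad((e_i-e_j)^{\mathsf T},\,e_i+e_j,\,e_i)\qquad(i\ne j).
\]
All have $u_0=0$ and $v_0=1$. If none were suitable, some common $N\ge1$ would give $u_N=0$ for all of them. The first triples would make $A^N$ diagonal, and the second would make it scalar. So a suitable triple exists.

We show that every suitable triple satisfies (a) and (b). Item (a) holds since $v_n\equiv1\pmod{p_0}$. For (b), choose $N\ge1$ with $A^N\equiv I\pmod{m^2}$, and let $F(n)=u_{Nn}/v_{Nn}$. These numbers are $m$-integral, as $v_{Nn}\equiv1\pmod m$.

Let $p$ be a prime dividing $m$. Since $A^N\equiv I\pmod{p^2}$, the entries of $\exp(z\log A^N)$ are $p$-adic power series in $z$ that converge on $\Z_p$, and this matrix equals $A^{Nn}$ at $z=n\in\N$. Thus there are such series $U,V$ with $U(n)=u_{Nn}$ and $V(n)=v_{Nn}$. The quotient $U/V$ is not constant, because $U(0)=0$, $V(0)=1$ and $U\ne0$. Hence $U'V-UV'\ne0$. By Strassmann's theorem, a nonzero power series converging on $\Z_p$ has finitely many zeros there~\cite{Cas86}.

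We can therefore choose one $n_0\in\N$ at which $U/V$ has a nonzero derivative for every $p\mid m$. As $t\to\infty$, we get
\[
\frac{F(n_0+bm^t)-F(n_0)}{F(n_0+m^t)-F(n_0)}\longrightarrow b\quad\text{in }\Q_p\text{ for every }p\mid m,
\]
with numerator and denominator eventually nonzero. A large $t$ gives (b). Taking $m=p_0$ also shows that $\Gamma$ is infinite, since $F(n_0+m^t)$ tends to $F(n_0)$ and eventually differs from it.

It remains to obtain (c). Take a sequence of distinct elements $r/s\in\Gamma$, in lowest terms, that converges in $\mathbb R\cup\{\infty\}$. For each of them, some $j\in[\Delta]$ makes $s+jr$ coprime to $\Delta$: modulo each prime $p\mid\Delta$, take $j\equiv1$ if $p\mid s$, and $j\equiv0$ otherwise. Pass to a subsequence with the same $j$. After adding $\Delta$ to $j$ if necessary, the limit is not $-1/j$. The triple $(\varphi,f,g+jf)$ is still suitable, and it turns $r/s$ into $r/(s+jr)$. These numbers are distinct and $\Delta$-integral, and they have a finite limit.
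\end{proof}

Fix these vectors and the set $\Gamma$. A \emph{$\Gamma$-system} has integer unknowns, and \emph{ratio unknowns} that range over $\Gamma$. It consists of a Presburger formula on the integer unknowns and finitely many \emph{ratio constraints} $y=\rho x$ or $y\ge\rho x$. Here $x,y$ are integer unknowns and $\rho$ is a ratio unknown.

\begin{prop}\label{prop:simul}
Satisfiability of $\Gamma$-systems with $s$ ratio constraints reduces to integer reachability in affine VASS whose matrices are $I$ and $A^{\oplus2s}$.
\end{prop}

\begin{proof}
A Presburger-definable set of integer vectors is effectively a finite union of sets $b+\N R$ with $R$ finite~\cite{GS66}. So a gadget with identity matrices can add or subtract an arbitrary element of such a set.

We give each constraint $y\bowtie\rho x$, where ${\bowtie}\in\{=,\ge\}$, its own pair of blocks. Starting from $0$, a first gadget chooses a solution of the Presburger formula and puts $(yg-xf,\ g)$ in the pair of each constraint. The set of these vectors is Presburger-definable, so no further counter is needed.

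From then on, the control-state records which ratio unknowns have been \emph{settled}. The system may apply $A^{\oplus2s}$, or settle a new unknown $\rho$. To settle $\rho$, it subtracts from the pair of each constraint $y\bowtie\rho x$ an arbitrary $(w,w')$ such that
\[
(\varphi w)(\varphi w')\bowtie0.
\]
This is a Presburger condition, as it only depends on two signs. Once all unknowns are settled, the system moves to its final control-state. The target vector is $0$.

Each pair undergoes exactly one subtraction. Since $A$ is injective, the pair ends at zero if and only if $(w,w')$ equals its contents at that time. If $A$ has been applied $n$ times by then, these contents satisfy
\[
(\varphi w)(\varphi w')=(v_ny-u_nx)v_n=v_n^2\Big(y-\frac{u_n}{v_n}\,x\Big).
\]
So the pair can be cancelled exactly when its constraint holds for $\rho=u_n/v_n$. The unknowns can be settled in any order and at any times. Hence the target is reachable if and only if the $\Gamma$-system is satisfiable.
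\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
By Matiyasevich's theorem~\cite{Mat93}, there is an integer polynomial $P(t,y_1,\dots,y_r)$ for which it is undecidable, given $t\ge1$, whether $P=0$ has a solution in positive integers. Build each monomial by successive products. This gives an absolute constant $\mu$ and a computable sequence of Presburger formulas $\psi_t$ for which the following is undecidable: does $\psi_t$ have a solution in positive integers $(a_i,b_i,c_i)_{i\in[\mu]}$ with $c_i=a_ib_i$ for all $i$?

We express this question as a $\Gamma$-system. In an equation or disequation, a term $\rho x$ abbreviates a fresh integer unknown $y$ with the constraint $y=\rho x$. We first require $\psi_t$, the bounds $0<a_i,b_i,c_i<B$, and
\begin{equation}\label{eq:close}
h\le\sigma B\le h+1,\qquad h\le\tau B\le h+1,\qquad\sigma w\ne\tau w.
\end{equation}
Here $B,h,w$ are integer unknowns and $\sigma,\tau$ are ratio unknowns. This takes six ratio constraints, as $h\le\sigma B$ can be written $-h\ge\sigma\cdot(-B)$.

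Let $m$ denote the least common denominator of $\sigma$ and $\tau$. By~\eqref{eq:close}, $1/m\le|\sigma-\tau|\le1/B$, so $m\ge B$. An integer $z$ is divisible by $m^2$ exactly when $\sigma z$, $\sigma(\sigma z)$, $\tau z$ and $\tau(\tau z)$ are integers. Thus a congruence modulo $m^2$ takes four ratio constraints.

For each triple $(a,b,c)=(a_i,b_i,c_i)$, we introduce integer unknowns $x,y,x',y'$ and ratio unknowns $\rho_0,\rho_1,\rho_2$. We require
\begin{gather}
x\equiv1,\quad y\equiv b,\quad x'\equiv a,\quad y'\equiv c\pmod{m^2},\label{eq:cong}\\
\rho_1x-\rho_0x=\rho_2y-\rho_0y\ne0,\qquad\rho_1x'-\rho_0x'=\rho_2y'-\rho_0y'.\label{eq:line}
\end{gather}
This takes $16+8$ ratio constraints.

Suppose that the system is satisfied. By~\eqref{eq:line}, the vectors $(x,y)$ and $(x',y')$ lie in the kernel of the same nonzero linear form, so $xy'=x'y$. By~\eqref{eq:cong}, $c\equiv ab\pmod{m^2}$. Both sides are positive and less than $B^2\le m^2$, so $c=ab$.

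Conversely, take a positive solution of $\psi_t$ with $c_i=a_ib_i$, and a larger integer $B$. By Lemma~\ref{lem:ratios}(c), there are distinct $\Delta$-integral $\sigma,\tau\in\Gamma$ with $\lfloor\sigma B\rfloor=\lfloor\tau B\rfloor$. Then \eqref{eq:close} holds with $w=m$, and $m\ge2$ is coprime to $\Delta$. For each triple $(a,b,c)$, apply Lemma~\ref{lem:ratios}(b) with modulus $m^2$, and let $\theta=(\rho_1-\rho_0)/(\rho_2-\rho_0)$. The product of the denominators of $\theta,\rho_0,\rho_1,\rho_2$ is coprime to $m$, so it has a positive multiple $x\equiv1\pmod{m^2}$. Set $y=\theta x$, $x'=ax$ and $y'=ay$. All terms in~\eqref{eq:line} are then integers, and \eqref{eq:cong} and \eqref{eq:line} hold.

The system has $24\mu+6$ ratio constraints. By Proposition~\ref{prop:simul}, we can take $K=48\mu+12$, which depends on neither $A$ nor $d$.
\end{proof}

The next observation shows that the hypothesis on $k$ cannot be removed.

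\begin{prop}\label{prop:heis}
The matrix $U=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ is not projectively periodic, but $\zreach{\langle U\rangle}$ is decidable.
\end{prop}

\begin{proof}
The matrix $U$ is invertible and no positive power of it is scalar, which gives the first claim. The maps $x\mapsto U^nx+b$, with $n\in\Z$ and $b\in\Z^2$, form the Heisenberg group $H_3(\Z)$. After adding two transitions, a query has the form $p(0)\steps q(0)$. The maps computed by paths from $p$ to $q$ form a rational subset $R$ of this group. The query holds if and only if $R\cdot\{U^{-1}\}^*$ contains the identity. Bodart~\cite{Bod25} proved that membership in a given rational subset of $H_3(\Z)$ is decidable.
\end{proof}

\section{A dichotomy for families closed under duplication}\label{sec:dup}

When the dimension is unbounded, the decidability border stays the same, but a fourth complexity appears.

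\begin{thm}\label{thm:dup}
Let $\F$ be closed under duplication. If all its monoids are projectively periodic, then $\zreach\F$ is in \EXPSPACE. Otherwise it is undecidable. For the family of all projectively periodic monoids, it is \EXPSPACE-complete.
\end{thm}

Undecidability follows from Theorem~\ref{thm:main}(iii), since $\M^{\oplus2^j}$ lies in a member of $\F$ for all $\M\in\F$ and $j\in\N$. The upper bound follows from Proposition~\ref{prop:search}, as Lemma~\ref{lem:length} provides an exponential $\ell$. We turn to hardness.

\subsection{Simulating tests}

A \emph{test machine} is a finite directed graph with an initial vertex, a final vertex and an initial row vector $\xi_0$. Each edge carries an update $\xi\leftarrow\xi A$ or a test ``$\xi b=0$''. Along a path from the initial vertex, the \emph{value} of a test is the current number $\xi b$. The machine \emph{accepts} if all values are zero on some path to the final vertex. It is \emph{one-sided} if all values on all paths from the initial vertex are nonnegative.

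As in the hardness proofs of~\cite{BHMR21,BR21}, we let errors accumulate and check them only at the end.

\begin{lem}\label{lem:tests}
Acceptance of a one-sided test machine with integer entries reduces in polynomial time to integer reachability in an affine VASS that uses only $I$ and the matrices of the machine.
\end{lem}

\begin{proof}
Reverse all edges. Replace $\xi\leftarrow\xi A$ by $x\leftarrow Ax$, and ``$\xi b=0$'' by $x\leftarrow x+b$. Starting from $x=0$, the reverse of a path produces the sum, over its tests $b$, of the vectors $A_1\cdots A_jb$, where $A_1,\dots,A_j$ are the updates preceding that test. So $\xi_0x$ is the sum of the values on the path, and it vanishes exactly when they all do. To check this, move from the initial vertex to a new control-state whose loops add and subtract the vectors of a basis of the lattice $\{x:\xi_0x=0\}$. Ask to reach $0$ there from $0$ in the final vertex.
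\end{proof}

\subsection{EXPSPACE-hardness}

\begin{proof}[Proof of hardness in Theorem~\ref{thm:dup}]
We are given a deterministic Turing machine over $\{0,1\}$ and a number $n$ in unary. We must decide whether it accepts from the all-zero tape within the cells $1,\dots,2^n$. Let $p_j$ be the $j$-th prime. By Chebyshev's bound, $p_{2^n}\le2^\ell$ for some $\ell\in O(n)$. We encode a tape $a_1\cdots a_{2^n}$ by the single number $\sum_ja_j/p_j$. The encoding is injective, as $a_j=1$ exactly when $p_j$ divides the denominator.

\parag{A machine with fractions}
The vector $\xi$ consists of a register $h$ holding $1$, polynomially many Boolean registers, and two \emph{stores}. A store has registers $m,c_0,\dots,c_{n+1}$. All registers except $h$ start at $0$. Any register can be tested for equality with $0$ or with $h$. A Boolean register can be assigned $0$ or $h$. Each store has the updates
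\begin{align*}
\textsc{Clear}&:\quad m\leftarrow0;\quad c_i\leftarrow h\text{ for all }i,\\
\textsc{Add}(i,\varepsilon,\pi)&:\quad m\leftarrow m+\varepsilon c_i/\pi;\quad c_j\leftarrow c_j+c_i\text{ for all }j<i;\quad c_i\leftarrow0,
\end{align*}
where $\varepsilon=\pm1$ and $\pi\in[2^\ell]$. For now, an \textsc{Add} edge only specifies the store, $i$ and $\varepsilon$. It reads the binary digits of $\pi-1$ from $\ell$ designated Boolean registers.

View the $c_i$ as the digits of a binary counter. If $i$ is the position of its lowest $1$, which can be found by tests, then $\textsc{Add}(i,\varepsilon,\pi)$ decrements the counter and adds $\varepsilon/\pi$ to $m$. So at least $2^{n+1}$ such additions are available after each \textsc{Clear}.

The Boolean registers allow a control of polynomial size to carry out polynomial-space computations. In particular, it can keep the state and head position of the Turing machine and enumerate $p_1,\dots,p_{2^n}$. Both stores are cleared at the start. When one store holds the code of the tape, a step is simulated as follows. Clear the other store. For $j=1,\dots,2^n$, guess the bit $a$ in cell $j$, compute its next value $a'$, subtract $a/p_j$ from the first store, and add $a'/p_j$ to the second. Then test $m=0$ in the first store, update the state and head position, and exchange the roles of the stores. By injectivity, the test succeeds exactly when all guesses were right. A store receives at most $2^{n+1}$ additions between two \textsc{Clear}s, so the simulation is faithful.

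\parag{Finiteness}
Let $\mathcal Y$ be the set of all products of the rational matrices of these updates, in any order and with any values of $\pi$. We claim that $\mathcal Y$ is finite. Start from any fixed integer vector. Then $h$ is constant, and each Boolean register takes at most three values. The $c_i$ stay in $\Z$, and $m$ stays in $\frac1{(2^\ell)!}\Z$. In each store, \textsc{Add} does not increase
\[
|m|+\sum_i2^i|c_i|,
\]
because $1+\sum_{j<i}2^j=2^i$. Also, \textsc{Clear} sets this quantity to at most $2^{n+2}|h|$. So every unit vector has a finite orbit, which proves the claim.

\parag{Removing the fractions}
Consider row vectors $\beta=(\beta_0,\dots,\beta_\ell)$, let $e=(1,0,\dots,0)$, and define the integer matrices
\[
H_i:\beta_i\leftarrow\beta_0\quad(i\in[\ell]),\qquad
P_0:\beta\mapsto\beta_0e,\qquad
P_1:\beta\mapsto\Big(\beta_0+\sum_{i=1}^{\ell}2^{i-1}\beta_i\Big)e.
\]
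The $H_i$ generate a finite monoid $\mathcal H$. For $H\in\mathcal H$, we have $eHP_0=e$ and $eHP_1=\pi(H)e$, where $\pi(H)\in[2^\ell]$. The matrix of an \textsc{Add} has the form $A+N/\pi$, with $A$ and $N$ integral and independent of $\pi$. Put $C=A\otimes P_1+N\otimes P_0$. For $Y\in\mathcal Y$ and $H\in\mathcal H$,
\begin{equation}\label{eq:commit}
(\xi\otimes e)(Y\otimes H)\,C=\pi(H)\cdot\big(\xi Y(A+N/\pi(H))\big)\otimes e.
\end{equation}

We now represent $\xi$ by any positive multiple of $\xi\otimes e$. A test $b$ becomes $b\otimes e^{\mathsf T}$, and an update $Y$ other than \textsc{Add} becomes $Y\otimes I$. An \textsc{Add} edge becomes a gadget that tests the $\ell$ designated registers, applies $I\otimes H_i$ if the $i$-th one holds $1$, and finally applies $C$. The $H_i$ leave $\beta_0$ unchanged, so they do not affect tests. By~\eqref{eq:commit}, we obtain an equivalent test machine of polynomial size with integer entries.

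Let $C'$ be the matrix built for any \textsc{Add} edge. Every row of $C'$ has the form $\xi\otimes e$. So, by~\eqref{eq:commit}, $C'(Y\otimes H)C$ is a multiple of $C'(Y'\otimes I)$ for some $Y'\in\mathcal Y$. By induction, every product of the new matrices is a multiple of a matrix $Y\otimes H$ or $(Y\otimes H)C(Y'\otimes H')$. There are finitely many of these, so the new matrices generate a projectively periodic monoid.

\parag{Making the tests one-sided}
Finally, replace the initial vector, each matrix and each test by its Kronecker square. This squares all test values and preserves projective periodicity. Lemma~\ref{lem:tests} completes the reduction.
\end{proof}

\section{Families closed under products}\label{sec:prod}

We now let different blocks use different matrices. Counter renaming is still not assumed.

\begin{thm}\label{thm:prod}
Let $\F$ be closed under products. Then $\zreach\F$ is in \PSPACE\ if all monoids of $\F$ are periodic, and undecidable otherwise. In the first case, it is:
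\begin{enumerate}[(i)]
\item \PSPACE-complete if some monoid of $\F$ is not $\mathcal R$-trivial;
\item \NP-complete if there is a periodic $\mathcal R$-trivial monoid $\M$ such that every monoid of $\F$ lies in some $\M^{\times n}$.
\end{enumerate}
In particular, this classifies $\{\M^{\times n}:n\ge1\}$ for every monoid $\M$.
\end{thm}

For hardness, we need two vectors that can represent a bit and can be recognized by one-sided tests.

\begin{lem}\label{lem:bit}
Let $\M$ be periodic and not $\mathcal R$-trivial. There are a finite set $\Omega$ of integer row vectors, distinct vertices $\omega_0,\omega_1$ of its convex hull, and $F_0,F_1\in\M$, such that $\Omega F_a\subseteq\Omega$ and $\omega_aF_a=\omega_{1-a}$ for $a\in\{0,1\}$.
\end{lem}

\begin{proof}
Take $A,B,C\in\M$ with $ABC=A\ne AB$, and a row $\xi$ of $A$ with $\xi B\ne\xi$. The orbit $O=\xi\langle B,C\rangle$ is finite by Lemma~\ref{lem:length}, and it is also the orbit of $\xi B$. If $\xi$ and $\xi B$ are both vertices of its convex hull, we are done.

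Otherwise one of them, say $\eta$, is a convex combination $\sum_i\lambda_i\eta A_i$ with $\lambda_i>0$, $A_i\in\langle B,C\rangle$ and $\eta A_i\ne\eta$. Consider the Markov chain on $O$ that starts in $\eta$ and applies $A_i$ with probability $\lambda_i$. Its mean is $\eta$ at all times. It almost surely enters a bottom strongly connected component. If these components were all singletons, $\eta$ would be a convex combination of vectors fixed by all $A_i$, contradicting $\eta A_i\ne\eta$. So some bottom component $\Omega$ has at least two points. Choose two vertices of its convex hull, and products of the $A_i$ that map each to the other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prod}]
If $A$ is not periodic, then $A\oplus I$ is not projectively periodic, so Theorem~\ref{thm:dup} gives undecidability. If all monoids are periodic, then $\M_\V$ is finite by Lemma~\ref{lem:length}. By~\cite{AGLSW26}, the elements of a finite monoid of rational matrices have bit size polynomial in the dimension and the bit size of the generators. Proposition~\ref{prop:search}, or the method of~\cite{BHMR21}, then gives \PSPACE.

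(i) We reduce from reachability in programs that test and flip $n$ Boolean variables, which is \PSPACE-hard. Apply Lemma~\ref{lem:bit} to some $\M\in\F$ that is not $\mathcal R$-trivial. We build a test machine over $\M^{\times(n+1)}$. Each variable has a block, which holds $\omega_a$ when the variable equals $a$. The last block holds a fixed unit vector, so tests may have constant terms. As $\omega_a$ is a vertex, some affine function with integer coefficients vanishes at $\omega_a$ and is positive on the rest of $\Omega$. It serves as the test for the value $a$. To flip a variable, guess $a$, test it, and apply $F_a$ to the block. On every path these blocks stay in $\Omega$. So the machine is one-sided, and Lemma~\ref{lem:tests} applies.

(ii) Let $\M_\V\subseteq\M^{\times n}$, and let $\M_0\subseteq\M$ be generated by the diagonal blocks of the matrices of $\V$. By Lemma~\ref{lem:length}, $\M_0$ can be listed in polynomial time. Read a path of the plain lifting backward. The matrix in the control-state changes by right multiplication. By $\mathcal R$-triviality, no block returns to a value it has left, so at most $n|\M_0|$ matrices occur. Guess them, restrict the plain lifting to them, and run the \NP\ algorithm of~\cite{HH14}.
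\end{proof}

To recover the trichotomy of~\cite{BR21}, only the algebraic facts from Section~3 of that paper are needed. Reset classes lie in the powers of the $\mathcal R$-trivial monoid $\{0,1\}$. The other classes of pseudo-transfers or of pseudo-copies are finite in each dimension and implement sign flips or swaps. They thus contain a matrix with eigenvalue $-1$. Its powers never stabilize, so these classes are not $\mathcal R$-trivial. Every remaining class contains a matrix with unbounded powers.

\section{Conclusion and further work}\label{sec:concl}

Once a monoid acts on a fixed, sufficiently large number of blocks, the complexity of integer reachability depends only on the powers of its individual matrices. Projective periodicity is the decidability border for all families closed under duplication, and the decidable ones range from \NP-complete to \EXPSPACE-complete.

The least admissible $K$ remains unknown. It is at least $2$ by Proposition~\ref{prop:heis}, and our upper bound comes from a universal Diophantine equation. For a single block, monoids that are not projectively periodic can be decidable, like $\langle U\rangle$, or undecidable, like $\langle U^{\oplus K}\rangle$. Separating the two cases seems to require more number theory. For example, take $A=\mathrm{diag}(2,1)$. Start from $(c,0)$, iterate $A$, add a multiple of $(a,b)$, iterate $A$ again, and add a multiple of $(1,1)$. Then $(e,0)$ is reachable exactly when $a2^n-b$ divides $c2^m-e$ for some $m\ge n$. We do not know whether this question is decidable.

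\appendix
\section{Details for the proof of Lemma~\ref{lem:length}}\label{app}

We follow~\cite{BHKST20}, working up to scalars. Write $A\sim B$ if $A=cB$ for some $c\in\Q\setminus\{0\}$. In the periodic case, read $\sim$ as equality and $\mathrm{PGL}$ as $\mathrm{GL}$. We use the theorems of Schur and Minkowski: a finitely generated subgroup of $\mathrm{GL}_m(\Q)$ whose elements all have finite order is finite, of order at most $3^{m^2}$. Conjugation embeds $\mathrm{PGL}_r(\Q)$ in $\mathrm{GL}_{r^2}(\Q)$, so such subgroups of $\mathrm{PGL}_r(\Q)$ have order at most $3^{d^4}$ for $r\le d$. Let $n=2^d$ and $H=(2n+1)^23^{d^4}+2n+1$.

\parag{Products of constant rank}
Suppose that $B_1,\dots,B_t\in\langle X\rangle$ and $B_1\cdots B_t$ all have rank $r\ge1$. We show that $B_1\cdots B_t$ is equivalent to a product of at most $H$ of the $B_i$.

Write $B_i=P_iR_i$ with $P_i\in\Q^{d\times r}$ and $R_i\in\Q^{r\times d}$. Define a graph on $[t]$ with an edge $i\to j$, labeled $R_iP_j$, whenever this matrix is invertible. Let $G(\pi)$ be the product of the labels along a path $\pi=(i_0,\dots,i_s)$. Then
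\[
B_{i_0}\cdots B_{i_s}=P_{i_0}\,G(\pi)\,R_{i_s}.
\]
By the rank assumption, $(1,\dots,t)$ is a path. It suffices to find a path with the same endpoints, an equivalent label and fewer than $H$ edges.

By the Cauchy--Binet formula, the matrix $(\det R_iP_j)_{i,j}$ has rank at most $\binom dr\le n$. Considering triangular submatrices gives the following. If $i_1\to j_1,\dots,i_s\to j_s$ are edges, and $i_a\to j_b$ is absent either for all $a<b$ or for all $a>b$, then $s\le n$. This has two consequences.
\begin{itemize}
\item A shortest path has at most $n$ edges, since an edge $i_a\to j_b$ with $a<b$ would be a shortcut.
\item A path has at most $2n$ edges between distinct strongly connected components. Indeed, select every second such edge. An edge $i_a\to j_b$ with $a>b$ would put a skipped one on a cycle.
\end{itemize}
It remains to shorten a path $\pi=(i_0,\dots,i_s)$ inside one component to at most $(2n+1)3^{d^4}$ edges.

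If $G$ is the label of a closed path at $i_0$, then $BP_{i_0}=P_{i_0}G$ for some $B\in\langle X\rangle$. From $B^j=cB^i$ with $i<j$, we get $G^j=cG^i$, and hence $G^{j-i}\sim I$. Let $\mathcal G\le\mathrm{PGL}_r(\Q)$ be generated by the labels of closed paths at $i_0$ with at most $2n+1$ edges. The generators have finite order, so each element of $\mathcal G$ is a product of generators. It is thus the label of a closed path, and has finite order too. Therefore $|\mathcal G|\le3^{d^4}$, and each element is a product of fewer than $|\mathcal G|$ generators.

For $0\le a\le s$, choose shortest paths $\alpha_a$ from $i_0$ to $i_a$ and $\beta_a$ from $i_a$ to $i_0$. Let $\epsilon_a$ be the $a$-th edge of $\pi$. By telescoping,
\[
G(\pi)=\Big(\prod_{a=1}^sG(\alpha_{a-1}\epsilon_a\beta_a)\,G(\alpha_a\beta_a)^{-1}\Big)\cdot G(\alpha_s).
\]
The product in parentheses lies in $\mathcal G$. So $\pi$ can be replaced by fewer than $3^{d^4}$ closed paths of at most $2n+1$ edges each, followed by $\alpha_s$. This is the required bound.

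\parag{General products}
We show by downward induction on $r\ge1$ that each $A\in\langle X\rangle$ of rank at least $r$ is equivalent to a product of at most $L_r=(3H)^{d-r+1}$ generators. For $r=d$, all factors have rank $d$, and the constant-rank case applies.

Let $A$ have rank $r<d$, and write it as a product of generators. Repeatedly cut off the shortest prefix of rank $r$. This gives $A=B_1\cdots B_tC$, where $C$ has rank greater than $r$. Each $B_i$ has rank $r$ and is the product of an element of rank greater than $r$ and one generator. The product $B_1\cdots B_t$ also has rank $r$. By the constant-rank case and the induction hypothesis, $H(L_{r+1}+1)+L_{r+1}\le L_r$ generators suffice. We take $L=L_1=(3H)^d\in2^{O(d^5)}$.\qed

\end{document}
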